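\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\Walks}{\textup{\texttt{Walks}}}
\newcommand{\Girth}{\textup{\texttt{Girth}}}

\title{A short proof of the $2k/3$ trade-off for\\ weighted shortest cycle approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit girth approximation in undirected graphs with $n$ vertices, $m$ edges
and non-negative real edge lengths. Kadria, Roditty, and Vassilevska Williams
[ESA'26] gave a $2k/3$-approximation in $\Ot(m+n^{1+2/k})$ time for every odd
$k\ge3$, complementing the result of Kadria et al.\ [SODA'23] for even $k$. We
give a short, self-contained proof for all $k\ge2$. Each vertex collects a few
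short non-backtracking walks from a set of sources. A repeated source reveals a
cycle, and many different sources allow the set to be thinned. The algorithm is
deterministic, builds no clusters, and treats light and heavy edges alike.
\end{abstract}

\section{Introduction}

The \emph{girth} $g$ of a graph is the minimum length of a cycle in it. In
weighted graphs, finding $g$ exactly is equivalent to All-Pairs Shortest Paths
under subcubic reductions~\cite{VW18}. Much faster algorithms exist if one
accepts \emph{stretch} $c>1$, that is, an estimate $\hat g$ with
$g\le\hat g\le cg$.

For unweighted graphs, a line of work that began with Itai and Rodeh~\cite{IR78}
reached stretch $2k/3$ in $\Ot(n^{1+2/k})$ time for every integer
$k\ge2$~\cite{KRSVZ22,RT25}.\footnote{The notation $\Ot$ suppresses powers of
$\log n$.} For real edge lengths, Roditty and Tov~\cite{RT13} and
Ducoffe~\cite{Duc21} came within any fixed $\varepsilon>0$ of this stretch for
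$k=2$ and $k=3$, respectively. Kadria, Roditty, Sidford, Vassilevska Williams,
and Zwick~\cite{KRSVZ23} obtained stretch $2k/3$ in $\Ot(m+n^{1+2/k})$ expected
time for even $k$. Kadria, Roditty, and Vassilevska
Williams~\cite[Theorem~1]{KRV26} did the same for odd $k$, and
Kadria~\cite{Kad26} then derandomized both results.

The last three papers share one framework. They define cluster graphs over a
Thorup--Zwick hierarchy~\cite{TZ05} and search each cluster with Spira's
algorithm~\cite{Spi73}, using priority search trees to avoid edges that leave
the cluster. An extra pass over the edges catches cycles with a heavy edge. The
stretch is then bounded by two different inductions, according to whether a
shortest cycle has an edge longer than $g/3$. For odd $k$, \cite{KRV26} also
builds an induced subgraph around each vertex and computes second-shortest paths
in it. Yablon~\cite{Yab26} recently gave a much simpler algorithm, but its
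trade-off is different: stretch $c$ takes $O(m^{1+2/(c-1)}n^{1/(c-1)})$ time.
This leaves the following question.

\begin{problem}\label{P}
Can stretch $2k/3$ be reached in $\Ot(m+n^{1+2/k})$ time with one elementary
search procedure and one induction?
\end{problem}

We answer Problem~\ref{P} with a new proof of the following theorem, whose odd
case contains the main theorem of~\cite{KRV26}.

\begin{theorem}[\cite{KRSVZ23,KRV26,Kad26}]\label{T}
There is a deterministic algorithm that, given an integer $k\ge2$ and an
undirected graph with non-negative real edge lengths and girth $g$, computes in
$\Ot(m+n^{1+2/k})$ time a number $\hat g$ with $g\le\hat g\le\frac{2k}{3}g$ and
a cycle of length at most $\hat g$.
\end{theorem}

Our contribution is the proof. The explicit running time,
$O(k(m+n^{1+2/k}\log n)\log n)$, exceeds those of~\cite{KRV26,Kad26} by at most
one logarithmic factor. The main change is that a vertex stores \emph{walks}
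instead of distances, so the same source may reach it more than once. A cycle is
then visible in the list of a single vertex, and we never have to show that a
whole cycle lies inside a cluster.

Several ideas come from earlier work. The step of $2g/3$ per level, and the test
of a heavy edge from the source nearest to one of its ends, are
from~\cite{KRSVZ23}. The initial ``half level'' for odd $k$, analyzed through
the cycle edge opposite a vertex, is from~\cite{KRV26}, which builds
on~\cite{Duc21}. Hitting the nearest sources of every vertex is due to Roditty,
Thorup, and Zwick~\cite{RTZ05}, and alternating between two vertices follows the
query algorithm of~\cite{TZ05}. Chechik, Lifshitz, and Mukhtar~\cite{CLM26} use
bounded lists of nearest sources on several levels to approximate the girth of
unweighted distributed networks. Our search keeps one pending walk per arc, as
the $K$ shortest paths algorithm of Jim\'enez and Marzal~\cite{JM99} does. Its
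closest relative for girth is the lazy multi-source search of~\cite{Kad26}. That
search stops at the first cycle and serves to construct the hierarchy, after
which the cluster searches and analysis of~\cite{KRSVZ23} are still applied. No
result of these papers is needed below.

\section{Preliminaries}

Throughout, $G=(V,E,\ell)$ is a simple undirected graph with $n$ vertices, $m$
edges and lengths $\ell:E\to\mathbb R_{\ge0}$, and $G$ is not a forest. Lengths
are added and compared at unit cost. Ties may be broken arbitrarily. We write
$\delta(A,v)$ for the distance from a set $A\subseteq V$ to a vertex $v$, with
$\delta(\emptyset,v)=\infty$.

The \emph{source} of a walk $W$ is its first vertex, and its length $\ell(W)$
counts edges with multiplicity. A \emph{trivial} walk has no edges, and a
\emph{path} is a walk with no repeated vertex. A walk is \emph{reduced}
(non-backtracking) if it never uses the same edge twice in a row. A
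\emph{collision} is a pair of different reduced walks with the same source and
the same last vertex. Its \emph{value} is the sum of their lengths.

Let $P$ be a reduced walk ending at $u$, and let $uv\in E$. We obtain
$P\circ uv$ by deleting the last edge of $P$ if that edge is $uv$, and by
appending $uv$ otherwise. For a path $Q$ starting at $u$, we obtain $P\circ Q$
by applying this operation to the edges of $Q$ in order. It is a reduced walk
from the source of $P$ to the end of $Q$, of length at most $\ell(P)+\ell(Q)$.

The next two lemmas are standard.

\begin{lemma}\label{L-collision}
\textup{(a)} The edges of a collision of value $c$ contain a cycle of length at
most $c$.
\textup{(b)} If $P$ is a reduced walk ending at $x$, and $Q_1,Q_2$ are paths
from $x$ to $y$ with different edge sets, then $P\circ Q_1$ and $P\circ Q_2$
form a collision.
\end{lemma}
\begin{proof}
(a) In a forest, the only reduced walk between two vertices is the path joining
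them. So the edges of a collision, whose total length is at most $c$, do not
form a forest.
(b) The edges of $Q_j$ are exactly those whose multiplicities in $P$ and in
$P\circ Q_j$ differ in parity. Hence $P\circ Q_1\ne P\circ Q_2$.
\end{proof}

\begin{lemma}[Greedy hitting set]\label{L-hit}
Let $\lambda=1+\ln n$. Given at most $n$ subsets of $A\subseteq V$, each of size
$q\ge1$, we can find in $O(nq\log n)$ time a set of at most $\lambda|A|/q$
vertices that meets them all. If no subsets are given, this set is empty.
\end{lemma}
\begin{proof}
We may assume that some subset is given, so $|A|\ge q$. Repeatedly pick a vertex
lying in the most subsets not yet met, keeping the counts in a heap. By
averaging, each pick meets at least a $q/|A|$ fraction of these subsets. So
$\lceil(|A|/q)\ln n\rceil\le\lambda|A|/q$ picks suffice.
\end{proof}

Our only search procedure is a variant of Dijkstra's algorithm called $\Walks$.
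Section~\ref{S-walks} describes it and proves the following lemma.

\begin{lemma}\label{L-walks}
Given $A\subseteq V$ and an integer $q\ge1$, $\Walks(A,q)$ runs in
$O((m+nq)\log n)$ time. For every vertex $v$ it returns a list $L(v)$ of at most
$q+\deg(v)$ different reduced walks from $A$ to $v$, sorted by length. Let the
\emph{front} $F(v)$ consist of the first $q$ walks of $L(v)$, or of all of them
if there are fewer. Then:
\begin{enumerate}
\item[\textup{(W1)}] If $\delta(A,u)<\infty$, then $L(u)$ begins with a walk $P$
of length $\delta(A,u)$, and $P\circ uv\in L(v)$ for every edge $uv$.
\item[\textup{(W2)}] If $W$ is a reduced walk from $A$ to $v$ and
$W\notin F(v)$, then some prefix $W'$ of $W$ ends at a vertex whose front
consists of $q$ walks of length at most $\ell(W')$.
\end{enumerate}
\end{lemma}

A stored walk takes constant space. Its record holds its source, its length, its
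first and last edges, and a pointer to the stored walk that it extends by one
edge.

\section{Technical overview}

\paragraph{Algorithm overview.}
The algorithm runs $\Walks$ from smaller and smaller source sets $A_i$, with
fronts of size about $n^{2/k}$. A full front either contains a collision or has
many different sources, and $A_{i+1}$ is chosen to meet the fronts of the second
kind. So whenever the search misses a walk of length $r$, we either find a cycle
of length at most $2r$ or get a source of the next level within distance $r$ of
the end of the walk.

A shortest cycle can be cut at two vertices $x,y$ into two sides, each of which
is a single edge or has length at most $2g/3$. Take a shortest walk from $A_i$
to $x$, of length $h$, and continue it to $y$ along each side. If both
continuations are stored, they give a cycle of length at most $2h+g$. By (W1), a
continuation along a single edge is always stored, so a missing one has length
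at most $h+2g/3$. Unless a short cycle was found, $A_{i+1}$ is within that
distance of $y$, and we repeat with $x$ and $y$ exchanged until the sources run
out.

For odd $k$ we begin with an extra level whose fronts have size about $n^{1/k}$.
These are small enough that we can test every two sources in a front for
adjacency. With this test, the first two levels together add only $g$ to the
distance, instead of $4g/3$.

\section{Weighted girth approximation algorithm}

We now prove Theorem~\ref{T}. We may assume that $k\le\lceil\log_2n\rceil$,
since this value already gives $\Ot(m+n)$ time. Set
\[
\alpha=\lfloor k/2\rfloor,\qquad q_0=\lceil n^{1/k}\rceil,\qquad
q_1=\dots=q_\alpha=\lfloor\lambda n^{2/k}\rfloor+1 .
\]
Algorithm~\ref{A-girth} has levels $1,\dots,\alpha$, preceded by level $0$ when
$k$ is odd. We denote the lists and fronts of level $i$ by $L_i$ and $F_i$.

\begin{algorithm}[ht]
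\DontPrintSemicolon
\caption{$\Girth(G,k)$}\label{A-girth}
$i_0\gets0$ if $k$ is odd, and $i_0\gets1$ otherwise; \quad $A_{i_0}\gets V$\;
\For{$i\gets i_0$ \KwTo $\alpha$}{
  $L_i\gets\Walks(A_i,q_i)$\;
  \ForEach{\textup{$v\in V$ and source $s$ that occurs at least twice in $L_i(v)$}}{
    report the first two walks from $s$ in $L_i(v)$\label{l-repeat}\;
  }
  \If{$i=0$}{
    \ForEach{\textup{$v\in V$ and $W,W'\in F_0(v)$, with sources $s,s'$}}{
      \If{\textup{$ss'\in E$ and neither $W$ nor $W'$ begins with this edge}}{
        report $W$ and the walk that takes $ss'$ and then follows $W'$\label{l-pair}\;
      }
    }
  }
  $A_{i+1}\gets$ the hitting set (Lemma~\ref{L-hit}) for the source sets of those
  fronts $F_i(v)$ that have $q_i$ different sources\;
}
\Return the least value $\hat g$ of a reported collision, and a cycle contained in it\;
\end{algorithm}

Every reported pair is a collision. In Line~\ref{l-pair}, the condition on $W'$
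makes the second walk reduced, and the condition on $W$ makes the two walks
different. Hence $\hat g\ge g$ by Lemma~\ref{L-collision}(a), where we let
$\hat g=\infty$ if nothing is reported. We deal with the running time first.

\begin{lemma}\label{L-time}
$\Girth(G,k)$ runs in $O(k(m+n^{1+2/k}\log n)\log n)$ time, and
$A_{\alpha+1}=\emptyset$.
\end{lemma}
\begin{proof}
At level $i$, running $\Walks$, grouping each list by source, and finding the
hitting set take $O((m+nq_i)\log n)$ time. Level $0$ also makes
$O(nq_0^2)=O(n^{1+2/k})$ adjacency tests, each a binary search in a sorted
adjacency list. The final cycle is found by tracing the pointers of two walks
and searching their union, in time linear in the number of records.

For both parities of $k$ we have $|A_1|\le\lambda n^{2\alpha/k}$. Indeed,
$|A_1|=n$ if $k=2\alpha$, and $|A_1|\le\lambda n^{1-1/k}$ by Lemma~\ref{L-hit}
if $k=2\alpha+1$. The same lemma gives $|A_{i+1}|\le|A_i|/n^{2/k}$ for $i\ge1$,
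so $|A_\alpha|\le\lambda n^{2/k}<q_\alpha$. Thus no front of level $\alpha$ has
$q_\alpha$ different sources, and $A_{\alpha+1}=\emptyset$.
\end{proof}

To bound the stretch, let $\hat g$ be the final estimate and define
\[
h_i(v)=\min\{\hat g/2,\ \delta(A_i,v)\}.
\]
By Lemma~\ref{L-time}, $h_{\alpha+1}(v)=\hat g/2$ for every $v$. It therefore
suffices to find one vertex $v$ with $h_{\alpha+1}(v)\le kg/3$. In the next two
lemmas, $i$ is any level of the algorithm.

\begin{lemma}\label{L-missing}
If $W$ is a reduced walk from $A_i$ to $v$ and $W\notin F_i(v)$, then
$h_{i+1}(v)\le\ell(W)$.
\end{lemma}
\begin{proof}
By (W2), some prefix $W'$ of $W$ ends at a vertex $w$ such that $F_i(w)$
consists of $q_i$ walks of length at most $\ell(W')$. If two of them have the
same source, then Line~\ref{l-repeat} gives $\hat g\le2\ell(W')\le2\ell(W)$.
Otherwise $A_{i+1}$ contains one of their sources, so
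$\delta(A_{i+1},w)\le\ell(W')$. Following the rest of $W$ then gives
$\delta(A_{i+1},v)\le\ell(W)$.
\end{proof}

Fix a shortest cycle $C$. Two different vertices of $C$ cut it into two paths,
which we call \emph{sides}. The two vertices form a \emph{$b$-split} if each
side is a single edge or has length at most $b$.

\begin{lemma}\label{L-step}
If $\{x,y\}$ is a $b$-split and $b\ge g/2$, then $h_{i+1}(y)\le h_i(x)+b$.
\end{lemma}
\begin{proof}
This is clear if $h_i(x)=\hat g/2$. Otherwise $h_i(x)=\delta(A_i,x)<\infty$, and
by (W1) the first walk $P$ of $L_i(x)$ has length $h_i(x)$. Let $Q_1,Q_2$ be the
sides, directed from $x$ to $y$. By Lemma~\ref{L-collision}(b), $P\circ Q_1$ and
$P\circ Q_2$ form a collision. If both are in $L_i(y)$, then
Line~\ref{l-repeat} gives
\[
\hat g\le 2\ell(P)+\ell(Q_1)+\ell(Q_2)=2h_i(x)+g\le2(h_i(x)+b).
\]
If instead $P\circ Q_j\notin L_i(y)$ for some $j$, then $Q_j$ is not a single
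edge, by (W1). Hence $\ell(Q_j)\le b$, and Lemma~\ref{L-missing} gives
$h_{i+1}(y)\le\ell(P\circ Q_j)\le h_i(x)+b$.
\end{proof}

\begin{lemma}\label{L-stretch}
$\hat g\le\frac{2k}{3}g$.
\end{lemma}
\begin{proof}
Take any vertex $u$ of $C$, and let $xz$ be an edge of $C$ containing the point
halfway around $C$ from $u$. The rest of $C$ consists of a path $R_x$ from $x$
to $u$ and a path $R_z$ from $z$ to $u$, each of length at most $g/2$. Name the
ends so that $R_x$ is not trivial and
\[
\ell(R_z)\le a:=\ell(R_x)\le g/2 .
\]
Then $\{u,x\}$ is a $(g-a)$-split. Moreover, $x$ belongs to a
$\frac23g$-split $\{x,y\}$. If $a\ge g/3$, take $y=u$. Otherwise take $y=z$, for
which the sides are the edge $xz$ and a path of length at most $2a<\frac23g$.

Let $k=2\alpha+1$. If both $R_x$ and $R_z$ are in $F_0(u)$, then
Line~\ref{l-pair} reports a collision of value $g$ and we are done. Otherwise
Lemma~\ref{L-missing} gives $h_1(u)\le a$, since $A_0=V$. By Lemma~\ref{L-step}
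for $\{u,x\}$,
\[
h_2(x)\le a+(g-a)=g .
\]
Now apply Lemma~\ref{L-step} to $\{x,y\}$ at levels $2,\dots,\alpha$, exchanging
$x$ and $y$ after each level. For some $v\in\{x,y\}$ this yields
\[
\hat g/2=h_{\alpha+1}(v)\le g+(\alpha-1)\cdot\tfrac23g=\tfrac k3g .
\]
For $k=2\alpha$ we have $h_1(x)=0$, and the same alternation at levels
$1,\dots,\alpha$ yields $\hat g/2\le\alpha\cdot\frac23g=\frac k3g$.
\end{proof}

Together with $\hat g\ge g$, Lemmas~\ref{L-time} and~\ref{L-stretch} give
Theorem~\ref{T}. Only Lemma~\ref{L-walks} remains to be proved.

\section{Algorithm \texttt{Walks}}\label{S-walks}

View each edge $uv$ as two arcs, $(u,v)$ and $(v,u)$. The arc $(u,v)$ reads the
growing list $L(u)$ in order, skipping the walks whose last edge is $uv$. Its
\emph{offer} is the first walk of $L(u)$ that it has neither skipped nor already
passed on, extended by $uv$. If there is no such walk, the arc has no offer for
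the moment. Algorithm~\ref{A-walks} always delivers a shortest offer, and it
closes an arc only \emph{after} a delivery. So every arc gets to deliver its
first offer, however heavy the edge is.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\Walks(A,q)$}\label{A-walks}
let $L(v)$ hold the trivial walk at $v$ if $v\in A$, and be empty otherwise\;
declare all arcs open\;
\While{\textup{some open arc has an offer}}{
  let $(u,v)$ be an open arc with a shortest offer\;
  \emph{deliver} the offer, that is, append it to $L(v)$\;
  \lIf{$|L(v)|\ge q$}{close $(u,v)$}
}
\Return the lists $L(v)$\;
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{L-walks}]
The skipping rule keeps all stored walks reduced. They are different because an
arc passes on each walk at most once. Once $|L(v)|\ge q$, each arc into $v$
delivers at most once more, so $|L(v)|\le q+\deg(v)$.

By induction, walks are delivered in non-decreasing order of length, so the
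lists are sorted. Indeed, suppose that $(u,v)$ delivers a walk of length $r$.
The other offers of open arcs had length at least $r$. A new offer extends
either the delivered walk or, along $uv$, a later walk of the sorted list
$L(u)$. In both cases its length is at least $r$.

\emph{Property (W1).} Let $P$ be the first walk of $L(u)$, and let $uv\in E$. If
$P$ ends with the edge $uv$, then $P\circ uv$ is the walk of $L(v)$ from which
$P$ was created. Otherwise $P\circ uv$ is the first offer of $(u,v)$, so it is
delivered. In both cases $P\circ uv\in L(v)$. Now let $d(v)$ be the length of
the first walk of $L(v)$, or $\infty$ if there is none. We have just shown that
$d(v)\le d(u)+\ell(uv)$ for every arc $(u,v)$, and $d=0$ on $A$. Hence
$d(v)\le\delta(A,v)$, and equality holds because stored walks start in $A$.

\emph{Property (W2).} If $W\in L(v)\setminus F(v)$, take $W'=W$. Otherwise let
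$W'$ be the first prefix of $W$ that is never stored. It is not trivial, so it
extends a walk $W''\in L(u)$ along some arc $(u,w)$. This arc does not skip
$W''$, since $W'$ is reduced, and never passes it on. So the arc was closed just
after delivering the extension of a walk that precedes $W''$ in $L(u)$. That
extension has length at most $\ell(W')$, and it was then the last of at least
$q$ walks in $L(w)$. Thus $F(w)$ consists of $q$ walks of length at most
$\ell(W')$.

\emph{Running time.} Each arc $(u,v)$ keeps a cursor into $L(u)$. Open arcs with
an offer are kept in a binary heap. An open arc without an offer waits at $u$
and is revisited only when $L(u)$ grows, at which point it either skips the new
walk or makes an offer. After $O(m+n)$ time for initialization, we therefore
spend $O(1)$ time per skip and $O(\log n)$ time per offer of an open arc. Every
such offer is eventually stored, and every stored walk is skipped by at most one
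arc. At most $nq+2m$ walks are stored, so the total time is $O((m+nq)\log n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CLM26} S.~Chechik, G.~Lifshitz, and D.~Mukhtar.
Girth approximations in the CONGEST model. arXiv:2603.27601, 2026.

\bibitem{Duc21} G.~Ducoffe.
Faster approximation algorithms for computing shortest cycles on weighted graphs.
\emph{SIAM J. Discrete Math.}, 35(2), 2021.

\bibitem{IR78} A.~Itai and M.~Rodeh.
Finding a minimum circuit in a graph. \emph{SIAM J. Comput.}, 7(4), 1978.

\bibitem{JM99} V.~M. Jim\'enez and A.~Marzal.
Computing the $K$ shortest paths: a new algorithm and an experimental comparison.
In \emph{Proc. WAE}, 1999.

\bibitem{Kad26} A.~Kadria.
Deterministic girth approximation in weighted undirected graphs.
arXiv:2610.13452, 2026.

\bibitem{KRSVZ22} A.~Kadria, L.~Roditty, A.~Sidford, V.~Vassilevska Williams, and U.~Zwick.
Algorithmic trade-offs for girth approximation in undirected graphs.
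In \emph{Proc. SODA}, 2022.

\bibitem{KRSVZ23} A.~Kadria, L.~Roditty, A.~Sidford, V.~Vassilevska Williams, and U.~Zwick.
Improved girth approximation in weighted undirected graphs.
In \emph{Proc. SODA}, 2023. arXiv:2507.13869.

\bibitem{KRV26} A.~Kadria, L.~Roditty, and V.~Vassilevska Williams.
Tighter bounds for weighted and unweighted shortest cycle approximation.
In \emph{Proc. ESA}, 2026. arXiv:2607.00938.

\bibitem{RTZ05} L.~Roditty, M.~Thorup, and U.~Zwick.
Deterministic constructions of approximate distance oracles and spanners.
In \emph{Proc. ICALP}, 2005.

\bibitem{RT13} L.~Roditty and R.~Tov.
Approximating the girth. \emph{ACM Trans. Algorithms}, 9(2), 2013.

\bibitem{RT25} L.~Roditty and P.~Trabelsi.
New algorithms for girth and cycle detection. arXiv:2507.02061, 2025.

\bibitem{Spi73} P.~M. Spira.
A new algorithm for finding all shortest paths in a graph of positive arcs in
average time $O(n^2\log^2n)$. \emph{SIAM J. Comput.}, 2(1), 1973.

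\bibitem{TZ05} M.~Thorup and U.~Zwick.
Approximate distance oracles. \emph{J. ACM}, 52(1), 2005.

\bibitem{VW18} V.~Vassilevska Williams and R.~R. Williams.
Subcubic equivalences between path, matrix, and triangle problems.
\emph{J. ACM}, 65(5), 2018.

\bibitem{Yab26} E.~Yablon.
Approximating the girth of an undirected, weighted graph for larger
approximation factors. arXiv:2610.23698, 2026.

\end{thebibliography}
\end{document}
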